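# A Gibbs conditional principle for any number of constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a sum of $n$ independent random vectors in $\mathbb R^d$, each ranging over a set of diameter at most $1$. Let $G$ be an independent Gaussian vector with covariance $\sigma^2I$. We prove that $S+G$ has a log-concave density as soon as $\sigma^2\ge 30\log(4n)$, whatever the dimension and the laws of the summands. With noise of this order we describe the walk conditioned on $S+G$ lying in any convex set, or at any point, however improbable. Runs of length $k$ are asymptotically independent when $k=o(n/\sqrt{d_*})$, where $d_*=\min(d,n/\sigma^2)$, and this range is optimal. The one-step marginals are exponential tilts up to a small relative error. The whole path can be simulated with $O(n\log n)$ adaptively tilted draws. The order $\log n$ is also optimal: for a smaller constant, log-concavity fails and estimating the probability of the conditioning event is NP-hard. Two applications involve no noise. One is exact conditional inference in logistic models with many nuisance parameters. The other is the estimation of rare event probabilities defined by many linear inequalities.

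## 1. Context and scope

Let $X_1,\dots,X_n$ be independent and let $S=u_1(X_1)+\dots+u_n(X_n)$ take values in $\mathbb R^d$. We study the law of the sample given $S$, or given that $S$ lies in a convex set, with no restriction on the number $d$ of constraints.

The Gibbs conditional principle says that $k$ of the conditioned variables behave like independent variables with exponentially tilted laws. Csiszár [10] proved a general form, whose error depends on the gap in Sanov's upper bound. Diaconis and Freedman [12] and Dembo and Zeitouni [11] reached $k=o(n)$ in fixed dimension under regularity assumptions. Cator and Ferrari [9] treat real log-concave summands. Broniatowski and Caron [7] updated the tilt along the path and approximated runs of length close to $n$; Caron [8] extended this to a fixed number of constraints.

The purpose of [7] was to simulate conditioned samples, for conditional inference and for rare events. In these problems $d$ counts nuisance parameters or simultaneous constraints, and it is often large. The sharp results above rest on local limit expansions, which require smoothness or a lattice structure and deteriorate with $d$. A recent saddlepoint bound in growing dimension has error of order $d^2/n$ [19]. Some restriction is unavoidable, since exact conditioning contains integer programming.

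We show that a very small loss of resolution removes the obstruction. Scale the summands to have diameter at most $1$, and condition on $S+G$, where $G$ is Gaussian with variance $\sigma^2$ of order $\log n$ in each direction. For comparison, a nondegenerate walk fluctuates by about $\sqrt{n/d}$ in each direction. Equivalently, we condition exactly on a walk whose steps have a Gaussian component of variance of order $(\log n)/n$. No other assumption is made on the laws, and all bounds are uniform in the conditioning event.

- The density of $S+G$ is log-concave (Theorem 3).
- The conditioned sample satisfies the basic entropy inequalities of a product measure, with constants at most $15/14$ (Theorem 4).
- A run of length $k\le n/2$ is within relative entropy $O(d_*k^2/n^2)$ of independence (Theorem 6).
- The whole path is simulated in $O(n\log n)$ steps (Theorem 9).

Propositions 7 and 8 show that neither the length of the runs nor the order of $\sigma^2$ can be improved. The results do not contain those of [7], which allow unbounded summands and exact conditioning when $d=1$. In Section 5 the noise is removed, for typical data in one application and at the cost of a logarithmic tolerance in the other.

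The closest earlier results concern two-valued summands and point conditioning. The conditioned law is then an Ising model with a negative semidefinite interaction of rank at most $d$. The spectral condition of Eldan, Koehler and Zeitouni [15] requires $G$ to fluctuate as much as $S$. Barvinok [4] computes the normalizing constant in quasi-polynomial time for sparse systems or strong external fields. Mikulincer and Sohn [23] prove $O(n\log n)$ mixing for $d=1$ and $\sigma^2\ge n^{c}$, and also allow a weak additional interaction. Guo, Spielman and Zhang [18] obtain a spectral gap when the entrywise hyperbolic tangent of the interaction has largest eigenvalue below $1$. In our setting this requires $\sigma^6\gtrsim n$, already for $d=1$ with two different step sizes. The rate $k^2/n^2$ is known for mean field models of fixed interaction strength [20].

The proof starts from Ginibre's duplication of variables [17], which reduces arbitrary laws and arbitrary deviations to symmetric signs conditioned at the origin. Their Fourier weight is real, as for the charge-symmetric gases of Fröhlich and Park [16], but it is not positive. The main estimate, Lemma 13, shows that its negative part is negligible in every dimension. It plays the role that Banaszczyk's bounds [3] play for lattices.

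Section 2 treats point conditioning and Section 3 convex sets. Section 4 deals with long runs, optimality and simulation, and Section 5 with the applications. The Fourier estimates are in the Appendix.

## 2. Random walks conditioned on their sum

### 2.1. Notation and hypotheses

Let $n\ge2$. The variable $X_i$ has law $\mu_i$ on a standard Borel space, and $\mu=\bigotimes_i\mu_i$. The measurable maps $u_i$ satisfy
$$|u_i(x)-u_i(x')|\le 1\qquad\text{for all }x,x',$$
where $|\cdot|$ is the Euclidean norm. The vector $G$ is independent of $X$ and has the $N(0,\sigma^2I)$ density $\gamma_\sigma$. We use one of the conditions
$$\sigma^2\ge30\log(4n),\tag{E1}$$
$$\sigma^2\ge60\log(4n).\tag{E2}$$
Set $\eta=2/\sigma^2$ and $d_*=\min(d,n/\sigma^2)$. The tilted law $\pi_i^\theta$ is proportional to $e^{\theta\cdot u_i}\mu_i$. We write $\mathrm{KL}$ for relative entropy, $d_{TV}$ for total variation distance, and $\operatorname{osc}f=\sup f-\inf f$. The letters $C,c$ denote absolute constants.

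An *admissible weight* is a function
$$w(y)=\int_E\gamma_\sigma(s-y)\varphi(s)\,ds .$$
Here $E$ is an affine subspace of $\mathbb R^d$, $ds$ is its Lebesgue measure (the unit mass if $E$ is a point), and $\varphi\ge0$ is log-concave on $E$ and not almost everywhere zero. The corresponding *admissible law* is
$$\nu(dx)=\frac{w(S(x))\,\mu(dx)}{\mathbb E_\mu w(S)} .$$
For $E=\{s\}$ this is the law $\nu^s$ of $X$ given $S+G=s$. For $E=\mathbb R^d$ and $\varphi=\mathbf 1_K$ it is the law of $X$ given $S+G\in K$.

Under $\nu$ we keep the noisy sum as part of the sample: $(X,s)$ has law proportional to $\gamma_\sigma(s-S(x))\varphi(s)\mu(dx)\,ds$, and $G=s-S$. The class of admissible laws is stable under multiplication by positive bounded functions of single coordinates. It is also stable under conditioning on some coordinates, which replaces some $\mu_i$ by Dirac masses.

We use two classical inequalities; see [6].

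- *Prékopa–Leindler.* If $h(\frac{x+y}2)\ge\sqrt{f(x)g(y)}$ for all $x,y$, then $\int h\ge(\int f\int g)^{1/2}$. In particular, marginals of log-concave functions are log-concave.
- *Brascamp–Lieb.* Under a probability density proportional to $e^{-\psi}\varphi$, with $\nabla^2\psi\succ0$ and $\varphi$ log-concave, $\operatorname{Var}f\le\mathbb E[\nabla f\cdot(\nabla^2\psi)^{-1}\nabla f]$.

We also use the following *exchange step*. Let $X,X'$ be independent with law $\nu$. For $\omega\in\{-1,1\}^n$ put
$$T=\tfrac12\big(S(X)+S(X')\big),\qquad D_\omega=\tfrac12\sum_i\omega_i\big(u_i(X_i)-u_i(X_i')\big).$$
Draw $\omega$ with probability proportional to
$$w(T+D_\omega)\,w(T-D_\omega),\tag{1}$$
and exchange $X_i$ with $X_i'$ whenever $\omega_i=-1$. The new pair again has law $\nu\otimes\nu$. Indeed, the exchanges form a finite group preserving $\mu\otimes\mu$, and (1) is proportional to the density of $\nu\otimes\nu$ along an orbit.

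### 2.2. A variance inequality and log-concavity

The next lemma is proved in the Appendix.

**Lemma 1.** *Let $v_1,\dots,v_n\in\mathbb R^d$ satisfy $|v_i|\le\delta$, where $\delta^{-2}\ge60\log(4n)$. Put $v_\omega=\sum_i\omega_iv_i$, and let $\omega\in\{-1,1\}^n$ have law proportional to $e^{-|v_\omega|^2/2}$. Let $h_i=v_i^{T}(I+\sum_jv_jv_j^{T})^{-1}v_i$. Then for all $a\in\mathbb R^n$ and $z\in\mathbb R^d$,*
$$\mathbb E(a\cdot\omega+z\cdot v_\omega)^2\le|z|^2+\sum_i\big(1+3h_i+\delta^2/n\big)a_i^2 .$$

It is essential that the coefficient of $|z|^2$ is exactly $1$.

**Theorem 2.** *Assume (E1) and let $s\in\mathbb R^d$. There are $\ell_i\ge0$ with $\sum_i\ell_i\le\min(2d,n/\sigma^2)$ such that the following holds under $\nu^s$. For all $z\in\mathbb R^d$ and all $F=\sum_if_i(X_i)$ with $f_i$ bounded,*
$$\operatorname{Var}(F+z\cdot S)\le\sigma^2|z|^2+\sum_i\operatorname{Var}f_i+\min\Big\{\eta\sum_i\operatorname{Var}f_i,\ \sum_i\ell_i(\operatorname{osc}f_i)^2\Big\}.\tag{2}$$

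*Proof.* Apply the exchange step to $\nu^s$. Set
$$v_i=\frac{u_i(X_i)-u_i(X_i')}{\sqrt2\,\sigma},\qquad a_i=f_i(X_i)-f_i(X_i'),\qquad\delta^2=\frac1{2\sigma^2}.$$
By the parallelogram identity, (1) is proportional to $e^{-|D_\omega|^2/\sigma^2}=e^{-|v_\omega|^2/2}$. Neither $s$ nor the $\mu_i$ appear in this law. Since the exchange preserves the law of the pair, Lemma 1 gives
$$2\operatorname{Var}(F+z\cdot S)=\mathbb E(a\cdot\omega+\sqrt2\,\sigma z\cdot v_\omega)^2\le2\sigma^2|z|^2+\mathbb E\sum_i(1+\lambda_i)a_i^2,$$
where $\lambda_i=3h_i+\delta^2/n$. We have $h_i\le\delta^2$ and $\sum_ih_i\le d$. Hence $\lambda_i\le\eta$ and $\sum_i\lambda_i\le4d$. Finally $\mathbb Ea_i^2=2\operatorname{Var}f_i$ and $|a_i|\le\operatorname{osc}f_i$. Take $\ell_i=\frac12\mathbb E\lambda_i$. ∎

**Theorem 3.** *Assume (E1). The density $p$ of $S+G$ is log-concave. More precisely, on all of $\mathbb R^d$,*
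$$\frac{I}{\sigma^2+n/2}\preceq-\nabla^2\log p\preceq\frac I{\sigma^2}.$$

*Proof.* Differentiation gives
$$-\nabla^2\log p(s)=\sigma^{-2}I-\sigma^{-4}\operatorname{Cov}_{\nu^s}(S),\tag{3}$$
which proves the upper bound. Let $e$ be a unit vector and $0\le\kappa\le1$. Apply (2) with $f_i=\kappa\,e\cdot u_i$ and $z=(1-\kappa)e$. Since $\operatorname{Var}(e\cdot u_i)\le1/4$ and $\eta\le1$,
$$\operatorname{Var}_{\nu^s}(e\cdot S)\le(1-\kappa)^2\sigma^2+\kappa^2n/2 .$$
The minimum over $\kappa$ is $\sigma^2(n/2)/(\sigma^2+n/2)$. Insert this in (3). ∎

## 3. Conditioning on convex sets

Let $\nu$ be admissible, with marginals $\nu_i$, and assume (E1). Define
$$Z(y)=\mathbb E_\mu w(S+y)=\int_Ep(s-y)\varphi(s)\,ds,\qquad\theta=\nabla\log Z(0).$$
When $\varphi=\mathbf 1_K$, the number $Z(y)$ is the probability of the conditioning event for the walk started at $y$. Translating the Gaussian density gives
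$$\mathbb E_\nu e^{y\cdot G/\sigma^2}=e^{|y|^2/2\sigma^2}Z(y)/Z(0).\tag{4}$$
The left side is log-convex in $y$, and $Z$ is log-concave by Theorem 3 and Prékopa–Leindler. Hence
$$-\sigma^{-2}I\preceq\nabla^2\log Z\preceq0 .\tag{5}$$
The same bound holds after any set of summands is deleted, and in particular for $w$ itself. By (4) and (5), $\mathbb E_\nu G=\sigma^2\theta$ and
$$\mathbb E_\nu e^{z\cdot(G-\mathbb E_\nu G)}\le e^{\sigma^2|z|^2/2}.\tag{6}$$

**Theorem 4.** *Assume (E1) and let $\nu$ be admissible.*

(i) *Inequality (2) holds under $\nu$ with $z=0$, for some $\ell_i\ge0$ with $\sum_i\ell_i\le\min(2d,n/\sigma^2)$.*

(ii) *Let $\alpha=1/(1+\eta)$. For positive functions $g_i$ bounded away from $0$ and $\infty$,*
$$\mathbb E_\nu\prod_ig_i(X_i)^\alpha\le\prod_i(\mathbb E_\nu g_i)^\alpha.\tag{7}$$
*Every law $Q$ with marginals $Q_i$ satisfies $\sum_i\mathrm{KL}(Q_i\|\nu_i)\le(1+\eta)\mathrm{KL}(Q\|\nu)$.*

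(iii) *If $\mathrm{KL}(Q\|\nu)<\infty$ and $x_{-i}=(x_j)_{j\ne i}$, then*
$$\mathrm{KL}(Q\|\nu)\le\frac{15}{14}\sum_i\mathbb E_Q\,\mathrm{KL}\big(Q(\cdot|x_{-i})\,\|\,\nu(\cdot|x_{-i})\big).$$

The passage from (i) to (ii) and (iii) is the method of spectral and entropic independence [2, 1]. We include it because our state spaces are arbitrary.

*Proof.* (i) Under $\nu$ the variable $s$ has density proportional to $p\varphi$ on $E$, and $X$ has conditional law $\nu^s$. Let $m(s)=\mathbb E_{\nu^s}F$, so that $\nabla m=\sigma^{-2}\operatorname{Cov}_{\nu^s}(F,S)$. Let $H=-\nabla^2\log p$, and let $\Gamma(s)$ be the right side of (2) at $z=0$. Apply (2) to $z/\sigma^2$ and use (3):
$$\operatorname{Var}_{\nu^s}F+2z\cdot\nabla m-z^THz\le\Gamma(s).$$
Maximize over $z$ parallel to $E$. With derivatives now taken along $E$,
$$\operatorname{Var}_{\nu^s}F+\nabla m\cdot H^{-1}\nabla m\le\Gamma(s).$$
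By Brascamp–Lieb, the mean of the second term is at least $\operatorname{Var}m(s)$. Thus $\operatorname{Var}_\nu F\le\mathbb E\,\Gamma(s)$. To conclude, use $\mathbb E\operatorname{Var}_{\nu^s}f_i\le\operatorname{Var}_\nu f_i$ and average the $\ell_i$ over $s$.

(ii) Normalize so that $\mathbb E_\nu g_i=1$. For $0\le t\le1$ set
$$\Lambda(t)=\log\mathbb E_\nu\prod_i(1-t+tg_i)^\alpha,\qquad r_i=\frac{g_i-1}{1-t+tg_i}.$$
The law proportional to $\prod_i(1-t+tg_i)^\alpha\,\nu$ is admissible. Taking moments under this law and using (i),
$$\Lambda''(t)=\alpha^2\operatorname{Var}\Big(\sum_ir_i\Big)-\alpha\sum_i\mathbb Er_i^2\le0 .$$
Since $\Lambda(0)=\Lambda'(0)=0$, we get $\Lambda(1)\le0$, which is (7). The variational formula for entropy now gives $\alpha\sum_i\mathbb E_Q\log g_i\le\mathrm{KL}(Q\|\nu)$. Take the supremum over the $g_i$.

(iii) Let $e_m$ be the average of $\mathbb E_Q\mathrm{KL}(Q(\cdot|x_{A^c})\|\nu(\cdot|x_{A^c}))$ over sets $A$ of size $m$. By the chain rule and (ii) applied to $\nu(\cdot|x_{A^c})$, we have $e_m-e_{m-1}\le(1+\eta)e_m/m$. Therefore
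$$\frac{ne_1}{e_n}\ge\prod_{j=1}^{n-1}\Big(1-\frac\eta j\Big)\ge1-\eta(1+\log n)\ge\frac{14}{15},$$
where the last step uses (E1). ∎

## 4. Long runs

### 4.1. Approximation of the law of the runs

We first bound the total dependence between pairs. Write $\mathrm I$ for mutual information.

**Lemma 5.** *Assume (E2). Under every admissible law, $\sum_{i\ne j}\mathrm I(X_i;X_j)\le40d_*$.*

*Proof.* In the exchange step let $M_{ij}=\mathbb E[\omega_i\omega_j\mid X,X']$.

*Step 1: $\sum_{i\ne j}M_{ij}^2\le8d_*$.* Write the two integration variables in (1) as $y+b$ and $y-b$. Then (1) is proportional to
$$\int_Ee^{-|y-T|^2/\sigma^2}\Big[\int\varphi(y+b)\varphi(y-b)\,\gamma_{\sigma/\sqrt2}(b-D_\omega)\,db\Big]dy .$$
Each nonzero bracket is an even admissible weight, evaluated at $D_\omega$. Its noise variance is $\sigma^2/2$, which satisfies (E1). So the law of $\omega$ is a mixture of symmetric admissible laws, and by convexity it suffices to treat one of them.

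Theorem 4(i) with $f_i=a_i\omega_i$ gives $M\preceq I+4\operatorname{diag}(\ell)$, with $\sum_i\ell_i\le2d_*$. Since $M\succeq0$ has unit diagonal,
$$\operatorname{tr}M^2\le\operatorname{tr}\big(M(I+4\operatorname{diag}(\ell))\big)\le n+8d_* .$$

*Step 2: $\mathrm I(X_i;X_j)\le5\,\mathbb EM_{ij}^2$.* Let $r$ be the density of $(X_i,X_j)$ with respect to $\nu_i\otimes\nu_j$. Put
$$a=r(x,y)r(x',y'),\qquad b=r(x',y)r(x,y'),\qquad g=\frac{a-b}{a+b}.$$
Integrals below are with respect to $(\nu_i\otimes\nu_j)^{\otimes2}$.

By (5), with summands $i$ and $j$ deleted, $a\le e^{1/\sigma^2}b$. Integration in $(x',y')$ turns $a$ into $r(x,y)$ and $b$ into $1$. Hence $r\le e^{1/\sigma^2}$, so $a+b\le5/2$. By Jensen's inequality,
$$\mathrm I(X_i;X_j)\le\int(r-1)^2\le\int(a-b)^2\le\frac52\int\frac{(a-b)^2}{a+b}.$$

The quadruple $(X_i,X_j,X_i',X_j')$ has density $a$. Exchanging either $x$ with $x'$, or $y$ with $y'$, interchanges $a$ and $b$. It follows that
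$$\mathbb Eg=\mathbb Eg^2=\frac12\int\frac{(a-b)^2}{a+b}.$$
It also follows that the exchange step multiplies $g$ by $\omega_i\omega_j$, so $\mathbb Eg=\mathbb E[gM_{ij}]$. By Cauchy–Schwarz, $\mathbb Eg\le\mathbb EM_{ij}^2$. ∎

**Theorem 6.** *Assume (E2) and let $\nu$ be admissible. Let $A$ be a uniformly chosen set of $k$ indices, and let $\nu_A$ be the law of $(X_i)_{i\in A}$. Then*
$$\mathbb E\,\mathrm{KL}\Big(\nu_A\,\Big\|\bigotimes_{i\in A}\nu_i\Big)\le\frac{40\,d_*k^2}{n(n-k+1)} .\tag{8}$$
*With $\theta=\nabla\log Z(0)$, we have $e^{-1/\sigma^2}\le d\nu_i/d\pi_i^\theta\le e^{1/\sigma^2}$ for every $i$, and*
$$\mathbb E\,\mathrm{KL}\Big(\nu_A\,\Big\|\bigotimes_{i\in A}\pi_i^\theta\Big)\le\frac{40\,d_*k^2}{n(n-k+1)}+\frac{d_*k}{n\sigma^2}.\tag{9}$$

When the pairs $(\mu_i,u_i)$ are all equal, the same bounds hold for $A=\{1,\dots,k\}$. For fixed $d$, (9) gives the classical range $k=o(n)$, uniformly over laws and convex sets. In any dimension, (8) tends to $0$ when $k\le n/2$ and $k=o(\sigma\sqrt n)$.

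*Proof.* We use the chain rule as in entropy proofs of finite de Finetti theorems [5]. List $A$ in random order $i_1,\dots,i_k$. The entropy in (8) equals
$$\sum_{q<r}\mathrm I(X_{i_q};X_{i_r}\mid X_{i_1},\dots,X_{i_{q-1}}).$$
By Lemma 5, applied to the conditional laws, the mean of each term is at most $40d_*/((n-q+1)(n-q))$. Summing gives (8).

Now fix $i$ and write $Y=u_i(X_i)$. Set
$$\phi(y)=\theta\cdot y-\log\mathbb E_\mu w\Big(y+\sum_{j\ne i}u_j(X_j)\Big).$$
Then $d\nu_i/d\pi_i^\theta$ is proportional to $e^{-\phi(Y)}$. By (5), $\phi$ is convex and $\nabla\phi$ is $\sigma^{-2}$-Lipschitz. Moreover
$$\nabla\phi(Y)=\theta-\sigma^{-2}\mathbb E_\nu[G\mid X_i]$$
has mean zero under $\nu$. Thus $|\nabla\phi|\le\sigma^{-2}$ on the range of $u_i$. On that range, convexity gives $\phi(y)-\phi(y')\le|\nabla\phi(y)|$. This proves the pointwise bound.

Since $e^x\le1+x+x^2$ for $|x|\le1$, the same inequality gives
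$$\mathrm{KL}(\nu_i\|\pi_i^\theta)=\log\mathbb E_\nu e^{\phi(Y)-\mathbb E_\nu\phi(Y)}\le\operatorname{Var}_\nu\phi(Y)\le\mathbb E_\nu|\nabla\phi(Y)|^2\le\sigma^{-4}.$$
A convex function with $\sigma^{-2}$-Lipschitz gradient satisfies
$$|\nabla\phi(y)-\nabla\phi(y')|^2\le\sigma^{-2}\big(\nabla\phi(y)-\nabla\phi(y')\big)\cdot(y-y').$$
Applied to two independent copies of $Y$, this yields $\mathbb E_\nu|\nabla\phi(Y)|^2\le-\sigma^{-4}\operatorname{tr}\operatorname{Cov}_\nu(G,Y)$. Sum over $i$ and use $S=s-G$:
$$\sum_i\mathrm{KL}(\nu_i\|\pi_i^\theta)\le\sigma^{-4}\big(\operatorname{tr}\operatorname{Cov}_\nu(G)-\operatorname{tr}\operatorname{Cov}_\nu(G,s)\big).$$
The first trace is at most $d\sigma^2$ by (6). The second is nonnegative, because $\mathbb E_\nu[G\mid s]=-\sigma^2\nabla\log p(s)$ is the gradient of a convex function. Hence $\sum_i\mathrm{KL}(\nu_i\|\pi_i^\theta)\le d_*/\sigma^2$, and (9) follows from (8). ∎

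### 4.2. How long a run, and how little noise?

**Proposition 7.** *Assume (E2) and suppose that $k\sqrt{d_*}/n\to\infty$. There are identically distributed summands for which, under $\nu^0$, the total variation distance between the law of $(X_1,\dots,X_k)$ and the product of its marginals tends to $1$.*

*Proof.* Necessarily $d_*\to\infty$. After discarding coordinates, we may assume that $d_*/16\le d\le n/(8\sigma^2)$. Let $X_i$ be uniform on $\{-1,1\}^d$ and $u_i(x)=x/(2\sqrt d)$. Under $\nu^0$ the marginals are uniform and the $d$ coordinate sequences are independent.

Theorem 2 with $F=0$ gives $\mathbb E(\sum_{i\le n}X_{ij})^2\le4d\sigma^2\le n/2$. By exchangeability, $\mathbb EX_{1j}X_{2j}\le-1/(2n)$. So $T_j=\sum_{i\le k}X_{ij}$ satisfies
$$\mathbb ET_j^2\le k-\frac{k(k-1)}{2n}.$$
By (7), $\mathbb Ee^{tT_j}\le e^{kt^2}$, and so $\mathbb ET_j^4\le Ck^2$. The means of $\sum_jT_j^2$ under the two laws thus differ by at least $dk(k-1)/(2n)$, while both variances are at most $Cdk^2$. Chebyshev's inequality concludes. ∎

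**Proposition 8.** (i) *If $m$ is even and large and $\sigma^2\le\frac1{40}\log m$, then the sum of independent $\mathrm{Bin}(m,\frac12)$ and $N(0,\sigma^2)$ variables is not log-concave.*

(ii) *It is NP-hard to approximate $\mathbb P(S+G\in K)$ within a factor $\exp(n^{1/5})$, even when the summands are two-valued, $K$ is a polytope and $\sigma^2\ge\frac1{100}\log n$.*

*Proof.* Take $\sigma^2=\frac1{40}\log m$ and $q=e^{-2\pi^2\sigma^2}=m^{-\pi^2/20}$. The centered binomial probabilities $b_j$ satisfy $1-2j^2/m\le b_j/b_0\le1$. By Poisson summation, the density $p$ of the centered sum satisfies, for $|\tau|\le2$,
$$p(\tau)/b_0=\sum_{j\in\mathbb Z}\gamma_\sigma(\tau-j)+O(\sigma^2/m)=1+2q\cos2\pi\tau+O(q^2).\tag{10}$$
Thus $p(\frac12)<\min(p(0),p(1))$. Gaussian convolution preserves log-concavity, so (i) follows for smaller $\sigma$ as well.

For (ii), take a 3-SAT formula in $r$ variables and let $m=2r^{10}$. Let $S$ have $rm$ independent centered $\mathrm{Bin}(m,\frac12)$ coordinates, indexed by pairs $(a,g)$ with $a\le r$ and $g\le m$. Then $n=rm^2$, and $\sigma^2\ge\frac1{100}\log n$ for large $r$.

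Let $\Pi$ be the set of $\tau\in[0,1]^r$ such that, in each clause, the values $\tau_a$ or $1-\tau_a$ of the literals sum to at least $0.9$. Define
$$K=\{y:\ (y_{a,1})_{a\le r}\in\Pi,\ \ |y_{a,g}-y_{a,1}|\le\tfrac14\text{ for all }a,g\}.$$
By (10), and since $qr\to0$,
$$\mathbb P(S+G\in K)=b_0^{rm}2^{-r(m-1)}\int_\Pi\exp\Big\{\frac{4qm}\pi\Big(\sum_a\cos2\pi\tau_a+o(1)\Big)\Big\}d\tau .$$

If the formula is satisfiable, $\Pi$ contains a cube of side $1/(10r)$ at a vertex. Its volume is $e^{-o(qm)}$, and on it the sum of cosines is $r-o(1)$. If the formula is not satisfiable, every $\tau\in\Pi$ has a coordinate in $[0.3,0.7]$, since otherwise rounding would satisfy all clauses. The sum of cosines is then at most $r-1$. For large $r$ the two cases differ by a factor at least $e^{qm}\ge e^{r^5}>\exp(2n^{1/5})$. ∎

### 4.3. Simulation of the whole path

The scheme of [7] passes once through the sample and adapts the tilt to the current sum. The following one revisits each coordinate a logarithmic number of times.

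> **Algorithm 1.**
>
> *Initialization.* Fix any $x^0$ and put $\vartheta=\nabla\log w(S(x^0))$. Draw $x$ from $\bigotimes_i\pi_i^\vartheta$.
>
> *Update (repeat $t$ times).*
> 1. Choose $i$ uniformly. Put $S=S(x)$ and $\vartheta=\nabla\log w(S)$.
> 2. Draw $y$ from $\pi_i^\vartheta$ and put $\Delta=u_i(y)-u_i(x_i)$.
> 3. With probability $e^{-\vartheta\cdot\Delta}w(S+\Delta)/w(S)$, set $x_i=y$. Otherwise return to step 2.

By (5), the acceptance probability lies in $[e^{-1/2\sigma^2},1]$. For point conditioning, $\vartheta=(s-S)/\sigma^2$ and this probability is $e^{-|\Delta|^2/2\sigma^2}$.

**Theorem 9.** *Assume (E1). Let $Q_t$ be the law after $t$ updates. For any initial law $Q_0$,*
$$\mathrm{KL}(Q_t\|\nu)\le e^{-14t/15n}\,\mathrm{KL}(Q_0\|\nu).$$
*With the initialization above, $d_{TV}(Q_t,\nu)\le\varepsilon$ whenever $t\ge3n\log(n/\varepsilon)$.*

*Proof.* Steps 2 and 3 are rejection sampling from $\nu(\cdot|x_{-i})$, so an update is one step of the Gibbs sampler. By convexity, the new entropy is at most the average over $i$ of the relative entropies of the laws of $x_{-i}$. By the chain rule and Theorem 4(iii), this is at most $1-14/(15n)$ times the old entropy.

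By (5), for the initial $\vartheta$ the function $\log w(S)-\vartheta\cdot S$ has oscillation at most $n^2/(2\sigma^2)$. Hence $\mathrm{KL}(Q_0\|\nu)\le n^2$. Apply Pinsker's inequality. ∎

In particular, the entropy decay holds for every Ising model proportional to $\exp(h\cdot x-x^TJx/2)$ with $J\succeq0$ and $\max_iJ_{ii}\le1/(120\log 4n)$. The rank and norm of $J$ and the field $h$ are otherwise unrestricted.

## 5. Applications

### 5.1. Exact conditional inference

Part of the sample can play the role of the noise. Consider a logistic model with independent binary responses $Y_1,\dots,Y_n$ and covariates $z_i\in\mathbb Z^d$, where $|z_i|\le B$ and $B\ge1$. Suppose that there are also $d$ reference groups of independent binary responses. Group $j$ has as its covariate the $j$th basis vector, and its number of successes $T_j$ has variance $V_j$. The sufficient statistic is
$$U=\sum_iY_iz_i+(T_1,\dots,T_d).$$

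For example, take the two-factor model $\operatorname{logit}p_{ab}=\alpha_a+\beta_b$. Use the cells of the first row and column as reference groups, and their log-odds as parameters. Then $B=\sqrt3$ for any numbers of levels, and the other cells may be arbitrarily sparse.

Exact tests and Rao–Blackwellization require samples from the law of $Y$ given $U$, which is free of the parameter. The standard method uses a Markov basis [13]. We use only the Gibbs sampler for this law: it resamples one random $Y_i$ and lets the reference counts compensate. Let $Y^{(t)}$ be its state after $t$ steps, started from the data.

**Theorem 10.** *Let $0<\varepsilon<1$. Suppose that $V_j\ge C(B^2\log n+\log^3(nd/\varepsilon))$ for all $j$, and let $t=\lceil3n\log(4n/\varepsilon)\rceil$. Then*
$$\mathbb E\,d_{TV}\big(\mathcal L(Y^{(t)}\mid Y,U),\ \mathcal L(Y\mid U)\big)\le\varepsilon .$$

The conditioning here is exact, and the chain need not be irreducible.

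*Proof.* Take $\sigma^2=30B^2\log(4n)$, so that (E1) holds after scaling by $1/B$. Let $L=C_1\log(nd/\varepsilon)$. Lemma 14 in the Appendix gives admissible weights $w_j$ on $\mathbb R$ whose values on $\mathbb Z$ are within $e^{-L}$ of the law of $T_j$ in $\ell^1$.

Consider a modified model in which $T_j$ has probabilities proportional to $w_j$. The two laws of $(Y,U)$ are within $\beta=de^{-L}$ in total variation. In either model, let $Y^*$ be a conditionally independent copy of $Y$ given $U$. The quantity to be bounded is the distance between the laws of $(U,Y,Y^{(t)})$ and $(U,Y,Y^*)$.

In the modified model the law of $Y$ given $U$ is admissible. Its Gibbs sampler, started at $Y$, has initial relative entropy $-\log\mathbb P(Y\mid U)$, whose mean is at most $n\log2$. By Theorem 9 and Pinsker's inequality, the distance in this model is at most $\sqrt n\,e^{-7t/15n}\le\varepsilon/2$.

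If two laws of a pair are within $\beta$, then the conditional laws of one component given the other are within $2\beta$ on average. Both chains are stationary, so this applies at each step. Hence the laws of $(U,Y,Y^{(t)})$ in the two models are within $(2t+1)\beta$, and those of $(U,Y,Y^*)$ are within $3\beta$. For $C_1$ large, $(2t+4)\beta\le\varepsilon/2$. ∎

### 5.2. Rare event probabilities

In this subsection the $\mu_i$ have finite supports, given as lists, and $0<\varepsilon<1$. Arithmetic operations, elementary functions and the normal distribution function have unit cost.

**Theorem 11.** *Assume (E1), and suppose that $w$ and $\nabla w$ can be evaluated. Then $\mathbb E_\mu w(S)$ can be estimated within a factor $e^{\pm\varepsilon}$, with probability at least $9/10$, using $O(n^3\varepsilon^{-2}\log(n/\varepsilon))$ updates of Algorithm 1.*

For $\varphi=\mathbf 1_K$ the estimated quantity is $\mathbb P(S+G\in K)$, and the cost does not depend on how small it is. If $K$ is a box, $w$ is explicit. For a polytope, evaluating $w$ is a log-concave integration problem, which has polynomial-time approximation algorithms [22].

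*Proof.* Fix $x^0$. Let $\nu^{(j)}$ be the admissible law in which $X_i$ is frozen at $x_i^0$ for $i>j$, and let $Z_j$ be its normalizing constant. Then $Z_0=w(S(x^0))$, and $Z_j/Z_{j-1}$ is the mean under $\nu^{(j-1)}$ of
$$R_j=\int\frac{w\big(S+u_j(x)-u_j(x_j^0)\big)}{w(S)}\,\mu_j(dx).$$
Under any admissible law, $w(S+y)/w(S)=\mathbb E[e^{y\cdot G/\sigma^2-|y|^2/2\sigma^2}\mid X]$. For $|y|\le1$, Jensen's inequality, (4) and the log-concavity of $Z$ give
$$\mathbb E\Big(\frac{w(S+y)}{w(S)}\Big)^2\le e^{1/\sigma^2}\frac{Z(2y)}{Z(0)}\le2\Big(\frac{Z(y)}{Z(0)}\Big)^2=2\Big(\mathbb E\frac{w(S+y)}{w(S)}\Big)^2 .$$
By Minkowski's inequality, $\mathbb ER_j^2\le2(\mathbb ER_j)^2$.

Estimate each ratio by an average of $N=\lceil Cn/\varepsilon^2\rceil$ independent samples. The product has relative variance at most $(1+1/N)^n-1$, and Chebyshev's inequality applies. By Theorem 9, each sample is obtained within total variation $1/(100nN)$ in $O(n\log(n/\varepsilon))$ updates. ∎

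We now remove the noise. Let $F(b)=\mathbb P(S\le b)$, with the inequality taken coordinatewise. For binary variables this is multidimensional knapsack counting, where Dyer's algorithm [14] is polynomial for fixed $d$. For unbounded $d$ it is NP-hard to decide whether $F(b)>0$, so some tolerance is needed. A logarithmic one suffices.

**Theorem 12.** *Suppose that all atoms of the $\mu_i$ have mass at least $e^{-L}$, where $L\ge1$. There is a randomized algorithm, polynomial in the size of the lists and in $d$, $L$ and $1/\varepsilon$, whose output satisfies with probability at least $3/4$*
$$e^{-\varepsilon}F(b)\le\widehat F\le e^{\varepsilon}F(b+\tau\mathbf 1),\qquad\tau=C\log(ndL/\varepsilon).$$

*Proof.* We may assume that each $b_j$ lies between the extreme values of $S_j$. Set
$$\sigma^2=30\log(4n),\quad R=nL+3,\quad\beta=\Big(\frac{\varepsilon}{10R}\Big)^2,\quad\tau_0=\sigma\sqrt{2\log(d/\beta)} .$$
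Let $w(y)=\mathbb P(y+G\le b+\tau_0\mathbf 1)$. Let $\Psi_*$ be the minimum over $[0,R]^d$ of the convex function
$$\Psi(\vartheta)=\log\mathbb E_\mu\big[w(S)e^{-\vartheta\cdot(S-b)}\big].$$
Since $w\ge1-\beta$ on $\{y\le b\}$,
$$e^{\Psi_*}\ge(1-\beta)F(b).\tag{11}$$

Suppose that $\Psi_*\ge-R$. Let $\vartheta$ be a minimizer, and let $\nu$ be the admissible law proportional to $w(S)e^{-\vartheta\cdot S}\mu$. We have $\nabla\Psi(\vartheta)=b-\mathbb E_\nu S$. The optimality conditions and $w\le1$ give
$$0\le\mathrm{KL}(\nu\|\mu)\le-\Psi_*-R\sum_j(\mathbb E_\nu S_j-b_j)_+ .$$
Hence $\mathrm{KL}(\nu\|\mu)\le-\Psi_*$ and $\mathbb E_\nu S\le b+\mathbf 1$.

We claim that $\mathbb E_\nu G_j\ge-2\tau_0$ for each $j$. Otherwise (6) gives $\nu(G_j\ge-\tau_0)\le\beta$. Given $X$, the variable $G_j$ is $N(0,\sigma^2)$ conditioned to be at most $b_j+\tau_0-S_j$. When $S_j\le b_j+\tau_0$, it therefore exceeds $-\tau_0$ with probability at least $1/2$. So $\nu(S_j\le b_j+\tau_0)\le2\beta$. The range of $S_j$ has length at most $n$, so $\mathbb E_\nu S_j\ge b_j+\tau_0-2\beta n>b_j+1$. This is a contradiction.

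By the claim and (6), $G\ge-3\tau_0\mathbf 1$ with $\nu$-probability at least $1-\beta$. In that case $S\le b+4\tau_0\mathbf 1$. Apply the data processing inequality to the latter event, and bound the binary entropy of $\beta$ by $2\sqrt\beta$:
$$-\log F(b+4\tau_0\mathbf 1)\le\frac{-\Psi_*+2\sqrt\beta}{1-\beta}\le-\Psi_*+\frac\varepsilon2 .\tag{12}$$

It remains to compute $\Psi_*$. At any $\vartheta$, a sample from the corresponding admissible law gives an unbiased estimate $b-S$ of $\nabla\Psi$, of norm at most $n\sqrt d$. Projected stochastic gradient descent with averaging has expected error $O(Rnd/\sqrt N)$ after $N$ steps [24]. Theorem 9 supplies the samples with negligible total variation error, and Theorem 11 evaluates $\Psi$ at the resulting point. This gives, in polynomial time and with probability at least $3/4$, a number $\widehat\Psi$ with $|\widehat\Psi-\Psi_*|\le\varepsilon/2$.

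If $\widehat\Psi<1-R$, output $0$. In that case (11) gives $F(b)<e^{-nL}$, so $F(b)=0$. Otherwise output $e^{\widehat\Psi}$, and apply (11) and (12). ∎

## Appendix

### A.1. The Fourier weight outside its central cell

Let $v_i$ and $\delta$ be as in Lemma 1; note that $\delta<1/11$. Let $\xi$ be a standard Gaussian vector in $\mathbb R^d$. Put $t_i=\xi\cdot v_i$ and $\mathcal B=\{\xi:\max_i|t_i|\le1\}$.

**Lemma 13.** *Let $J\subset\{1,\dots,n\}$ and $W(\xi)=\prod_{i\in J}|\cos t_i|$. For $|z|\le1$,*
$$\mathbb E\big[\mathbf 1_{\mathcal B^c}We^{\xi\cdot z}\big]\le8n\,e^{-1/(3\delta^2)}\,\mathbb E[\mathbf 1_{\mathcal B}W].$$

The mean on the right may be exponentially small in $d$, so a Gaussian tail bound alone would not suffice.

*Proof.* For $k\in\mathbb Z^J$ define the cell $C_k=\{\xi:|t_i-\pi k_i|<\pi/2\text{ for }i\in J\}$. The function $W$ vanishes outside the union of the cells. Put $I_k(z)=\mathbb E[\mathbf 1_{C_k}We^{\xi\cdot z}]$ and $I_0=I_0(0)$.

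*Step 1. For all $k$ and all $z\in\mathbb R^d$,*
$$I_k(z)\le I_0\,\sup_{\xi\in C_k}W(\xi)e^{-|\xi|^2/2+\xi\cdot z}.\tag{13}$$
Let $f=\mathbf 1_{C_k}We^{-|\xi|^2/2+\xi\cdot z}$ and $g=\mathbf 1_{C_0}We^{-|\xi|^2/2}$. For $|\alpha|,|\beta|<\pi/2$,
$$\sqrt{\cos\alpha\cos\beta}\le\frac{\cos\alpha+\cos\beta}2=\cos\frac{\alpha+\beta}2\,\cos\frac{\alpha-\beta}2 .$$
If $\xi,\xi'\in C_k$, then $(\xi+\xi')/2\in C_k$ and $(\xi-\xi')/2\in C_0$. With the parallelogram identity, this gives
$$\sqrt{f(\xi)f(\xi')}\le f\Big(\frac{\xi+\xi'}2\Big)\,g\Big(\frac{\xi-\xi'}2\Big).$$
Now (13) follows from Prékopa–Leindler, applied to $f(\cdot)$, $f(-\,\cdot)$ and $(\sup f)\,g$.

*Step 2. We have*
$$\sum_k\sup_{\xi\in C_k}W(\xi)e^{-|\xi|^2/4}\le2.\tag{14}$$
We construct a random $\kappa\in\mathbb Z^J$ such that $\mathbb P(\kappa=k)$ is at least half of the $k$th term. The use of Gaussian translates is borrowed from the proof of the dual Sudakov inequality [21].

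Let $\zeta\sim N(0,2I)$, and let the $\varsigma_i$ be independent and uniform on $\{\pm\pi/12\}$. Let $\kappa_i$ be the integer nearest to $(\zeta\cdot v_i+\varsigma_i)/\pi$. The symmetric set $\mathcal B'=(\pi/12)\mathcal B$ satisfies
$$\mathbb P(\zeta\notin\mathcal B')\le2n\exp\big(-\pi^2/(576\delta^2)\big)\le\tfrac12 .$$
By symmetry and Jensen's inequality, $\mathbb P(\zeta\in\xi+\mathcal B')\ge\frac12e^{-|\xi|^2/4}$ for every fixed $\xi$.

Fix $\xi\in C_k$ and condition on a value $\zeta\in\xi+\mathcal B'$.

- If $|\xi\cdot v_i-\pi k_i|<\pi/3$, both values of $\varsigma_i$ give $\kappa_i=k_i$.
- Otherwise $|\cos(\xi\cdot v_i)|\le1/2$, and the value of $\varsigma_i$ pointing towards $\pi k_i$ gives $\kappa_i=k_i$.

So $\kappa=k$ with conditional probability at least $W(\xi)$. Thus $\mathbb P(\kappa=k)\ge\frac12W(\xi)e^{-|\xi|^2/4}$, which proves (14).

*Step 3. Conclusion.* If $k\ne0$ and $\xi\in C_k$, then $|\xi|\ge\pi/(2\delta)>12$. Hence $-|\xi|^2/4+|\xi|\le-|\xi|^2/6\le-1/(3\delta^2)$. By (13) and (14), for $|z|\le1$,
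$$\sum_{k\ne0}I_k(z)\le2e^{-1/(3\delta^2)}I_0 .$$
On $C_0$ use $\mathbf 1_{\mathcal B^c}\le\sum_{i,\pm}e^{(\pm t_i-1)/\delta^2}$. By (13), $I_0(z')\le e^{|z'|^2/2}I_0$ for all $z'$. The contribution of $C_0\setminus\mathcal B$ is therefore at most
$$2n\exp\big(-\delta^{-2}+\tfrac12(1+\delta^{-1})^2\big)I_0\le2n\,e^{-1/(3\delta^2)}I_0 .$$
Altogether, $\mathbb E[\mathbf 1_{\mathcal B^c}We^{\xi\cdot z}]\le4n\,e^{-1/(3\delta^2)}I_0$. The case $z=0$ shows that $I_0\le2\,\mathbb E[\mathbf 1_{\mathcal B}W]$. ∎

### A.2. Proof of Lemma 1

For real $r$ define
$$\Phi(r)=2^{-n}\sum_\omega e^{r\,a\cdot\omega-|v_\omega-rz|^2/2}=\mathbb E\Big[e^{-\mathrm ir\,\xi\cdot z}\prod_j\cosh(ra_j+\mathrm it_j)\Big].$$
The first expression gives $\Phi''(0)/\Phi(0)=\mathbb E(a\cdot\omega+z\cdot v_\omega)^2-|z|^2$. The second gives $\Phi''(0)-|a|^2\Phi(0)=\mathbb E\mathcal R$, where
$$\mathcal R=-\sum_{i\ne j}a_ia_j\sin t_i\sin t_j\prod_{l\ne i,j}\cos t_l+2(\xi\cdot z)\sum_ia_i\sin t_i\prod_{l\ne i}\cos t_l-(\xi\cdot z)^2\prod_l\cos t_l .$$
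Put $N=\mathbb E[\mathbf 1_{\mathcal B}\prod_l\cos t_l]$ and $\rho=256n^2e^{-1/(3\delta^2)}$. Since $e^{-1/(6\delta^2)}$ is at most both $6\delta^2$ and $(4n)^{-10}$, we have $\rho\le\delta^2/(100n^2)$.

*On $\mathcal B$.* Here $\tan^2t_i\le\frac52t_i^2$, so
$$\mathcal R=\Big[\sum_ia_i^2\tan^2t_i-\Big(\sum_ia_i\tan t_i-\xi\cdot z\Big)^2\Big]\prod_l\cos t_l\le\frac52\sum_ia_i^2t_i^2\prod_l\cos t_l .$$
The function $\mathbf 1_{\mathcal B}\prod_l(e^{t_l^2/2}\cos t_l)$ is even and log-concave. Apply Brascamp–Lieb with $\psi=\frac12|\xi|^2+\frac12\sum_lt_l^2$ to the linear function $t_i$. This gives $\mathbb E[\mathbf 1_{\mathcal B}\,t_i^2\prod_l\cos t_l]\le h_iN$.

*Off $\mathcal B$.* Each product of cosines in $\mathcal R$ omits at most two factors. Since $\cos1>1/2$, its integral over $\mathcal B$ is at most $4N$. Use Lemma 13 term by term, together with $|y|^j\le e^y+e^{-y}$ for $j=0,1,2$. This yields
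$$\mathbb E[\mathbf 1_{\mathcal B^c}|\mathcal R|]\le64n\,e^{-1/(3\delta^2)}\Big(\sum_i|a_i|+|z|\Big)^2N\le\frac\rho2\big(|a|^2+|z|^2\big)N .$$
Lemma 13 also gives $\Phi(0)\ge\frac56N$. Combining these bounds,
$$\mathbb E(a\cdot\omega+z\cdot v_\omega)^2\le(1+\rho)|z|^2+\sum_i(1+3h_i+\rho)a_i^2.\tag{15}$$

*Removal of $\rho|z|^2$.* The left side of (15) is unchanged if $z$ is replaced by $(1-\rho)z$ and $a_i$ by $a_i'=a_i+\rho\,z\cdot v_i$. We have
$$a_i'^2\le(1+n\rho)a_i^2+2\rho\delta^2|z|^2/n .$$
Apply (15) to the new pair. The coefficient of $|z|^2$ is at most $(1+\rho)(1-\rho)^2+4\rho\delta^2\le1$. The coefficient of $a_i^2$ is at most $1+3h_i+3n\rho\le1+3h_i+\delta^2/n$. ∎

### A.3. Sums of Bernoulli variables

**Lemma 14.** *Let $T$ be a sum of independent Bernoulli variables, with variance $V$. Let $L\ge1$. If $V\ge C(\sigma^2+L^3)$, there is a log-concave $\varphi$ on $\mathbb R$ such that*
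$$\sum_{j\in\mathbb Z}\big|\mathbb P(T=j)-\varphi*\gamma_\sigma(j)\big|\le e^{-L}.$$

*Proof.* Let $m=\mathbb ET$ and $\chi(\xi)=\mathbb Ee^{\mathrm i\xi(T-m)}$. Treating the factors of $\chi$ separately gives two estimates:

- $|\chi(\xi)|\le e^{-2V\xi^2/\pi^2}$ on $[-\pi,\pi]$;
- $\log\chi(\xi)=-V\xi^2/2+O(V|\xi|^3)$ for complex $|\xi|\le1/4$.

Set $v^2=V-\sigma^2\ge V/2$ and $R=C_2\sqrt L$, with $C_2$ large. If $C$ is large in terms of $C_2$, then for complex $|\tau|\le5R$,
$$\chi(\tau/v)e^{\sigma^2\tau^2/2v^2}=e^{-\tau^2/2+\mathcal E(\tau)},\qquad|\mathcal E(\tau)|\le10^{-2}.$$
Define the entire function
$$q(y)=\frac1{2\pi}\int_{-3R}^{3R}e^{-\tau^2/2+\mathcal E(\tau)-\mathrm i\tau y}\,d\tau .$$
On the real line it is real and bounded by $1$ in absolute value.

Let $y$ be a complex number within distance $1$ of $[-R,R]$. Move the contour to $\operatorname{Im}\tau=-\operatorname{Re}y$. The vertical sides contribute $O(e^{-R^2})$ to $e^{y^2/2}q(y)$, and therefore
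$$\big|\sqrt{2\pi}\,e^{y^2/2}q(y)-1\big|\le1/10 .$$
By Cauchy's estimate for the logarithm, $|(\log q)''+1|<1$ on $[-R,R]$. Thus on that interval $q$ is positive, log-concave and at most $2\gamma_1$.

Let $\tilde\varphi(x)=q((x-m)/v)/v$, and let $\varphi$ be its restriction to $|x-m|\le Rv$. By Fourier inversion, for integer $j$,
$$\tilde\varphi*\gamma_\sigma(j)=\frac1{2\pi}\int_{|\xi|\le3R/v}\chi(\xi)e^{-\mathrm i\xi(j-m)}d\xi=\mathbb P(T=j)+O(e^{-R^2}/v).$$
For $|j-m|\le Rv/2$, replacing $\tilde\varphi$ by $\varphi$ changes the left side by at most $2e^{-R^2/8}/v$, since $v\ge\sigma$. These $j$ contribute $O(Re^{-R^2/8})$ to the sum. The remaining $j$ contribute $O(e^{-cR^2})$, by Bernstein's inequality and the bound $\varphi*\gamma_\sigma\le2\gamma_{\sqrt V}(\cdot-m)$. For $C_2$ large the total is at most $e^{-L}$. ∎
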